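\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
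\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Vo}{V^{\circ}}
\newcommand{\Zo}{Z^{\circ}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Local B-model for an arbitrary Laurent polynomial]
{Mixed Hodge Structure of the Local B-model\\ for an Arbitrary Laurent Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konishi and Minabe computed the mixed Hodge structure of the threefold
$F+xy=0$ for a regular Laurent polynomial $F$ with reflexive Newton polygon.
We compute it for every Laurent polynomial in any number of variables,
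allowing arbitrary singularities in the torus and at infinity.
For regular polynomials we also extend their Yukawa coupling to all
directions of the parameter space.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The local B-model}
Let $F$ be a Laurent polynomial in $t_1,\dots,t_n$ with Newton polyhedron
$\Delta$. Local mirror symmetry attaches to it two varieties,
$$
\Vo=\{F=0\}\subset\T^n,\qquad \Zo=\{F+xy=0\}\subset\T^n\times\C^2 .
$$
Suppose first that $F$ is $\Delta$-regular. Batyrev \cite{Bat} and Stienstra
\cite{Sti} identified $H^n(\T^n,\Vo)$ with
$\cR_F=\bS_\Delta/\sum_i\cD_i\bS_\Delta$. Here $\bS_\Delta$ is the graded
ring of $\Delta$ and the $\cD_i$ are first order differential operators.
For $n=2$ and reflexive $\Delta$, Konishi and Minabe
\cite[Theorem 5.1]{KM} obtained isomorphisms of complex vector spaces
$$
H^3(\Zo)\cong\cR_F\cong H^2(\T^2,\Vo)
$$
which respect the Gauss--Manin connections. They showed that the Hodge
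filtration is the degree filtration $\cE$, and that the weight filtration
comes from a filtration $\cI$ defined by the faces of $\Delta$.
An extension to general polyhedra, due to Aleshkin and Yu and still in the
regular setting, is announced in \cite{Yu}.

\subsection{Arbitrary Laurent polynomials}
Regularity excludes the whole discriminant, for example the conifold points.
The Jacobian ring is infinite dimensional there, so the description above
cannot persist unchanged. We show that it persists once $\bS_\Delta$ is
replaced by a subspace $\bS_F$ cut out by functional equations
(Definition \ref{def:S}), and $\cI$ by a filtration $\cJ$ obtained from
contiguity relations (Definition \ref{def:J}). Both definitions are algebraic
and involve no resolution of singularities.

We assume that $\dim\Delta=n\geq1$. This loses nothing, because otherwise
$\Vo$ and $\Zo$ split off a torus factor.

\begin{theorem}\label{thm:main}
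Let $F$ be any Laurent polynomial with $\dim\Delta=n$.
\begin{enumerate}
\item[(i)] There is an isomorphism of integral mixed Hodge structures
$$H^{n+1}(\Zo,\Z)\cong H^n(\T^n,\Vo;\Z)(-1).$$
\item[(ii)] The space $H^{n+1}(\Zo)$ is isomorphic to
$\cH_F:=\bS_F/\sum_i\cD_i\bS_F$. The Hodge filtration $\cF^{n+1-k}$ is the
image of $\cE^{-k}$, and the weight filtration $\cW_{n+1+k}$ is the image of
$\cJ_k$. The graded space $\Gr_\cF$ is the Jacobian module
$\gr\bS_F/\sum_iF_i\gr\bS_F$.
\item[(iii)] In equisingular families these isomorphisms respect the
Gauss--Manin connections.
\item[(iv)] We have $\bS_F=\bS_\Delta$ if and only if $F$ is
$\Delta$-regular. We have $\cH_F=\cR_F$ whenever $\Zo$ is smooth.
\end{enumerate}
\end{theorem}

This is the middle degree case of Theorems \ref{thm:rel} and \ref{thm:Z}
and Proposition \ref{prop:GM}. The two theorems determine both filtrations
in every cohomological degree.

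\begin{remark}
Part (i) is elementary. It rests on the correspondence of cycles described by
Gross \cite[\S4]{Gro}; see also \cite[\S5]{DK}. The substance of the theorem
is (ii). The closest results for singular hypersurfaces concern complements in
projective space and use Hodge ideals \cite{DSW,MP,Sa4}. In our situation
$\Vo$ may also degenerate along the toric boundary, and we must control all
directions at infinity simultaneously.
\end{remark}

\begin{remark}
The definition of $\bS_F$ is a global variant of the multivariate
$V$-filtrations of Sabbah \cite{Sab}, whose Hodge theory is studied by Davis
and Yang \cite{DY}. The difference modules we use are those of Loeser and
Sabbah \cite{LS}. Logarithmic de Rham complexes with unipotent coefficients
were applied to Alexander modules in \cite{EGHMW}. The idea of detecting
weights by deforming an exponent is due to Beilinson and Bernstein
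\cite{Bei,BB}, and an A-model filtration of this kind appears in \cite{KM2}.
\end{remark}

\subsection{Weights and the Yukawa coupling}
The filtration $\cI$ has to be replaced even for regular $F$. Reichelt and
Walther \cite{RW} showed that it differs from the weight filtration on the
$A$-hypergeometric $D$-module. In Example \ref{ex:four} we see that for $n=4$
the formula for the weights quoted from \cite{Bat} in
\cite[Theorem 4.2(ii)]{KM} already fails on a regular fiber.
Corollary \ref{cor:reg} gives a correct formula.

The Yukawa coupling of \cite{KM} requires one of its arguments to be the
direction of the interior point of $\Delta$. For regular $F$, our description
of the weights presents $H^{n+1}(\Zo)$ as a quotient of a variation whose
graded ring is Gorenstein, as for a compact Calabi--Yau hypersurface. This
gives a symmetric Yukawa coupling in all directions, with a closed formula
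(Theorem \ref{thm:Yuk}). Couplings in all directions have been computed in
examples by other methods \cite{FJ,HM}. We do not attempt a general comparison
with Gromov--Witten invariants.

\subsection{Plan of the paper}
In \S\ref{sec:pre} we collect what we need from Hodge theory. In
\S\ref{sec:S} we define $\bS_F$ and its filtrations. The results on
$H^\bullet(\T^n,\Vo)$ are stated in \S\ref{sec:rel} and transferred to $\Zo$
in \S\ref{sec:Z}. The Yukawa coupling is the subject of \S\ref{sec:Yuk}, and
\S\ref{sec:ex} contains examples. The statements of \S\ref{sec:rel} are proved
in Appendix \ref{sec:app}, which depends only on \S\ref{sec:pre} and
\S\ref{sec:S}.

\subsection{Notations}
We write MHS for mixed Hodge structure. Cohomology has complex coefficients
unless we say otherwise. We put $\T^n=(\C^*)^n$, $\theta_x=x\partial_x$ and
$\omega_0=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}$. The inclusion of
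$U=\T^n\setminus\Vo$ in $\T^n$ is denoted by $j$. We set
$$
\bL=\C[t_1^{\pm1},\dots,t_n^{\pm1}],\quad \bM=\bL[t_0^{\pm1}],\quad
A=\C[s_0,\dots,s_n],\quad \fm=(s_0,\dots,s_n).
$$
For $m,\mu\in\Z^{n+1}$ we write $t^m=t_0^{m_0}\cdots t_n^{m_n}$ and
$s_\mu=\sum_i\mu_is_i$.

\section{Preliminaries on mixed Hodge structures}\label{sec:pre}
We use the standard properties of mixed Hodge modules \cite{Sa1,Sa2}. In
particular, pure objects are semisimple, and the nearby cycles of a pure module
of weight $w$ carry the monodromy filtration centered at $w-1$. On the
cohomology of varieties and pairs this theory gives Deligne's MHS \cite{Sa3}.
By Deligne's splitting, the complexification of a MHS is functorially graded by
weight. The word ``homogeneous'', applied to a cohomology class, refers to this
grading.

Let $Y$ be a smooth projective variety and $E=E'+B$ a reduced simple normal
crossing divisor. Let $u_0,\dots,u_n$ be units on $Y\setminus E$. For a
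homogeneous ideal $\fa\subset A$ of finite codimension which is defined over
$\Q$, put
\begin{equation}\label{eq:nabla}
\cL_\fa=\cO_{Y\setminus E}\otimes A/\fa,\qquad
\nabla=d-\sum_i s_i\,d\log u_i .
\end{equation}
We give $s_i$ the type $(-1,-1)$, and take as rational the flat sections
$p(2\pi\sqrt{-1}s)\prod u_i^{s_i}$ with $p\in\Q[s]$. Then $\cL_\fa$ is an
admissible variation of MHS, and an iterated extension of constant Tate
structures.

\begin{proposition}\label{prop:log}
Extend $\cL_\fa$ by zero along $B$ and by derived direct image along $E'$. The
cohomology of this extension is computed by
$(\Omega_Y^\bullet(\log E)(-B)\otimes A/\fa,\nabla)$. Let $\cF^p$ be the
subcomplex spanned by $q$-forms times polynomials of degree at most $q-p$.
Then $\HH^i(Y,\cF^p)$ maps isomorphically onto the $p$-th step of the Hodge
filtration.
\end{proposition}
\begin{proof}
If $B=0$ or $E'=0$, this follows from the filtered logarithmic comparison
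theorem \cite[\S3.11]{Sa2}, \cite[Theorem 1]{Wei}. In general, let
$\mathcal{M}$ be the filtered left $D_Y$-module of the extension, and put
$\bar\cL=\cO_Y\otimes A/\fa$. Away from $E'$, Saito's construction gives a
filtered inclusion $\bar\cL\subset\mathcal{M}$ compatible with logarithmic
vector fields.

Consider a direct image across a smooth divisor $z=0$. A section belongs to a
given step of the Hodge filtration if it does so off the divisor and lies in the
step of the Kashiwara--Malgrange filtration where $z\partial_z$ has eigenvalues
$\geq-1$ \cite[\S3.2]{Sa1}. Applying this to the components of $E'$ in turn, we
get a filtered inclusion $\bar\cL(E')\subset\mathcal{M}$. Since
$\Omega_Y^q(\log E)(-B)\subset\Omega^q_Y(E')$, it induces a filtered morphism
from our complex to the de Rham complex of $\mathcal{M}$.

Both sides are filtered exact in the coefficients. To see that the morphism is
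a filtered quasi-isomorphism we may therefore take constant coefficients. It is
then locally an exterior product of one-variable cases, which are covered
above. Finally, the direct image of $\mathcal{M}$ to a point is strict
\cite[Theorem 2.14]{Sa2}.
\end{proof}

\section{The module $\bS_F$ and its filtrations}\label{sec:S}
\subsection{The operators $\cD_i$ and the $\cE$-filtration}
For $0\leq i\leq n$ put
$$
F_i=\theta_{t_i}(t_0F),\qquad \cD_i=\theta_{t_i}+F_i,\qquad
H_F=\det(\theta_{t_k}F_i),
$$
and write $F_\mu=\sum_i\mu_iF_i$. The $\cD_i$ commute, so $\bM$ is an
$A$-module with $s_i$ acting as $\cD_i$. For $p\in A$ we have
$t^mp(s)=p(s-m)t^m$.

For an $A$-submodule $\Lambda\subset\bM$, let $\cE^{-k}\Lambda$ be the space of
elements of degree at most $k$ in $t_0$. Let $\gr\Lambda$ be the span of the
leading terms. It is a graded $A$-module, with $s_i$ acting as $F_i$.

\begin{lemma}\label{lem:tf}
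The $A$-module $\bM$ is torsion free.
\end{lemma}
\begin{proof}
Write $t_0F=\sum a_mt^m$. The Cauchy--Binet formula gives
$$H_F=\sum_I\det(I)^2\prod_{m\in I}a_mt^m,$$
where $I$ runs over the bases of $\mathbb{R}^{n+1}$ contained in the support of
$t_0F$. Choose a linear form taking distinct values on the support. By the
greedy algorithm its sum over $I$ is minimal for exactly one $I$, so
$H_F\neq0$. Hence the $F_i$ are algebraically independent, and the lemma
follows by looking at leading terms.
\end{proof}

Let $C$ be the cone over $\{1\}\times\Delta$. The ring $\bS_\Delta$ is spanned
by the $t^m$ with $m\in C$, and its ideal $I_\Delta$ by those with $m$ in the
interior of $C$. This ring is Cohen--Macaulay with canonical module $I_\Delta$
\cite[Theorem 6.3.5]{BH}. The polynomial $F$ is \emph{$\Delta$-regular} if its
restriction to each face of $\Delta$, including $\Delta$ itself, has no
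critical zero in $\T^n$. This holds if and only if the Jacobian ring
$R_F=\bS_\Delta/(F_0,\dots,F_n)$ is finite dimensional \cite[\S4]{Bat}. In that
case $\bS_\Delta$ and $I_\Delta$ are free of finite rank over
$\C[F_0,\dots,F_n]$, and homogeneous bases are also bases over $A$.

\subsection{The module $\bS_F$}
For $m\in\Z^{n+1}$, let $\cB_m\subset A$ be the set of finite products of
factors
$$
s_\mu-k\qquad(\mu\in\Z^{n+1},\ \pair{\mu}{m}>0,\ k\in\Z_{\geq0}).
$$

\begin{definition}\label{def:S}
A finitely generated $A$-submodule $\Lambda\subset\bM$ is \emph{logarithmic} if
\begin{enumerate}
\item[(L1)] for every $m\in\Z^{n+1}$ there is $b\in\cB_m$ with
$b\Lambda\subset t^m\Lambda$;
\item[(L2)] there is $b\in\C[s_0]$ with $b(0)\neq0$ and
$b\Lambda\subset A\bL$.
\end{enumerate}
We denote by $\bS_F$ the sum of all logarithmic submodules.
\end{definition}

If $\Zo$ is smooth, then $F$ and the $\theta_{t_i}F$ generate the unit ideal of
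$\bL$. Induction on the degree then gives $A\bL=\bL[t_0]$.

We shall test inclusions of $A$-modules locally. For $\alpha\in\C^{n+1}$, a
subscript $\alpha$ denotes localization at the point $s=-\alpha$. Let
$\alpha'\in\Q^{n+1}$ be the image of $\alpha$ under a fixed $\Q$-linear
retraction $\C\to\Q$. Put $m=N\alpha'$, where $N>0$ is sufficiently divisible.
Then
\begin{equation}\label{eq:m}
\pair{\mu}{m}=N\pair{\mu}{\alpha}\quad\text{whenever }\pair{\mu}{\alpha}\in\Z .
\end{equation}
So no element of $\cB_m$ vanishes at $-\alpha$, and (L1) implies
\begin{equation}\label{eq:push}
\Lambda_\alpha\subset(t^m\Lambda)_\alpha .
\end{equation}

\begin{proposition}\label{prop:SDelta}
We always have $\bS_F\subset\bS_\Delta$. Equality holds if $F$ is
$\Delta$-regular.
\end{proposition}
\begin{proof}
Let $\mu$ be a primitive inner normal of a facet of $C$. The span $\bM_\mu^k$
of the $t^m$ with $\pair{\mu}{m}\geq k$ is an $A$-submodule. Since
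$F_\mu\in\bM_\mu^1$,
\begin{equation}\label{eq:facet}
(s_\mu-k)\,\bM_\mu^k\subset\bM_\mu^{k+1}.
\end{equation}
Thus $(\bM/\bM^0_\mu)_\alpha=0$ unless $\pair{\mu}{\alpha}$ is a positive
integer. In the latter case, if $\Lambda$ is logarithmic, \eqref{eq:m} gives
$t^m\Lambda\subset\bM^0_\mu$ for large $N$. By \eqref{eq:push} the image of
$\Lambda$ in $\bM/\bM_\mu^0$ vanishes at every point. Hence
$\Lambda\subset\bigcap_\mu\bM_\mu^0=\bS_\Delta$.

If $F$ is regular, $\bS_\Delta$ is finitely generated and lies in $A\bL$. By
\eqref{eq:facet} it satisfies (L1) with
$b=\prod_\mu\prod_{0\leq k<\pair{\mu}{m}}(s_\mu-k)$.
\end{proof}

\subsection{The $\cJ$-filtration}
For $c\in\Z^{n+1}$, map $A$ to $\C(\lambda)$ by $s_i\mapsto c_i\lambda$ and put
$\cG_c=\bM\otimes_A\C(\lambda)$. For $c$ outside finitely many hyperplanes,
this space is finite dimensional (\S\ref{sec:weight}). Multiplication by $t^c$
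induces a bijection of $\cG_c$ with $t^cp(\lambda)=p(\lambda-1)t^c$. This is
the contiguity relation in the direction $c$.

Let $O=\C[\lambda]_{(\lambda)}$ and choose a basis $\mathbf{b}$ of $\cG_c$.
Define two $O$-lattices by
$$
\Lambda_+=O\cdot t^{Nc}\mathbf{b},\qquad
\Lambda_-=O\cdot t^{-Nc}\mathbf{b}\qquad(N\gg0).
$$
The matrix relating two bases is regular and invertible at $\lambda=\mp N$ for
large $N$. So $\Lambda_\pm$ does not depend on $\mathbf{b}$. Comparing
$\mathbf{b}$ with $t^c\mathbf{b}$ shows that it does not depend on $N$.

\begin{definition}\label{def:J}
An element $g\in\bS_F$ belongs to $\cJ_k$ if its image in $\cG_c$ lies in
$$
\sum_{p+q=-k}\lambda^p\Lambda_+\cap\lambda^q\Lambda_-
$$
for all $c\in\Z^{n+1}$ outside some proper algebraic subset of $\C^{n+1}$.
\end{definition}

\section{Mixed Hodge structure on $H^\bullet(\T^n,\Vo)$}\label{sec:rel}
\subsection{The two filtrations}
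We compute $\Tor_i^A(\bS_F,\C)$ by the Koszul complex
$\bS_F\otimes\bigwedge^i\C^{n+1}$ of $\cD_0,\dots,\cD_n$. For $i=0$ it is
$\cH_F$.

\begin{theorem}\label{thm:rel}
\begin{enumerate}
\item[(i)] The module $\bS_F$ is logarithmic, and $\gr\bS_F$ is finitely
generated. We have $\bS_F=\bS_\Delta$ if and only if $F$ is $\Delta$-regular.
\item[(ii)] There are isomorphisms
$\rho:\Tor_i^A(\bS_F,\C)\to H^{n-i}(\T^n,\Vo)$ for all $i$. We have
$1\in\bS_F$ and $\rho(1)=[\omega_0]$.
\item[(iii)] The classes of the cycles with coefficients in $\cE^{-k}\bS_F$
form $\cF^{n-i-k}H^{n-i}$. Moreover
$$\Gr_\cF^{n-k}H^{n-i}(\T^n,\Vo)\cong\Tor_i^A(\gr\bS_F,\C)_k .$$
\item[(iv)] The classes of the cycles with coefficients in $\cJ_k$ form
$\cW_{n-1-2i+k}H^{n-i}$.
\item[(v)] If $\Zo$ is smooth, the inclusion $\bS_F\subset\bS_\Delta$ induces
$\cH_F\cong\cR_F$.
\end{enumerate}
\end{theorem}

The proof occupies \S\S\ref{sec:complex}--\ref{sec:weight}.

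\subsection{Gauss--Manin connection}
Let $F^a$ be an algebraic family of Laurent polynomials with Newton polyhedron
$\Delta$, parametrized by a smooth variety. We call it \emph{equisingular} if
the compactifications of \S\ref{sec:complex} can be chosen as the fibers of a
smooth projective family with relative normal crossing boundary. The family of
all regular polynomials is equisingular. By generic smoothness, any family
becomes equisingular on the strata of some stratification. For a vector field
$\xi$ on the base, put $\cD_\xi=\xi+t_0\,\xi(F^a)$.

\begin{proposition}\label{prop:GM}
In an equisingular family the spaces $\cE^{-k}\bS_{F^a}$ form a subbundle of
the trivial bundle with fiber $\cE^{-k}\bS_\Delta$. The operators $\cD_\xi$
preserve the sections of $\bS_{F^a}$, and $\rho$ takes them to the
Gauss--Manin connection.
\end{proposition}

This is proved in \S\ref{sec:var}.

\section{Mixed Hodge structure on $H^\bullet(\Zo)$}\label{sec:Z}
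\subsection{Comparison with the relative cohomology}
\begin{theorem}\label{thm:Z}
For every $F$ and $k$ there is an exact sequence of integral MHS's
$$
0\to H^{k+1}(\T^n,\Z)\to H^{k+1}(\Zo,\Z)\to H^k(\T^n,\Vo;\Z)(-1)\to0 ,
$$
which is flat in equisingular families. If $\Zo$ is smooth, the class of
$\mathrm{Res}\,\frac{\omega_0\,dx\,dy}{F+xy}$ maps to
$\pm2\pi\sqrt{-1}\,[\omega_0]$.
\end{theorem}
\begin{proof}
Let $p:\Zo\to\T^n$ be the projection. Shrink $|x|^2-|y|^2$ linearly to zero,
keeping $xy$ and the arguments of $x,y$ fixed. This retracts $\Zo$ over $\T^n$
onto $Z'=\Zo\cap\{|x|=|y|\}$. The map $Z'\to\T^n$ is proper. It is a trivial
circle bundle over $U$ and a bijection over $\Vo$.

Hence the cone of $\Z\to Rp_*\Z$ vanishes on $\Vo$, and so it is the extension
by zero of its restriction to $U$. Since $p^{-1}(U)=U\times\C^*$, the cone is
$j_!\Z(-1)[-1]$. After tensoring with $\Q$, the same reasoning applies to mixed
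Hodge modules. The long exact sequence breaks up because $p$ has the continuous
section $x=|F|^{1/2}$, $y=-F/|F|^{1/2}$. The construction works over a base,
which gives flatness.

The dual of the second map sends a relative cycle to its preimage in $Z'$. The
residue form equals $\pm\omega_0\wedge dx/x$ over $U$, so integration over the
circles gives the last claim.
\end{proof}

As $H^{n+1}(\T^n,\Z)=0$, Theorem \ref{thm:main} follows from Theorems
\ref{thm:rel} and \ref{thm:Z} and Proposition \ref{prop:GM}.

\subsection{The regular case}\label{sec:reg}
Let $F$ be $\Delta$-regular, and fix a lattice point $c$ in the interior of
$C$. For reflexive $\Delta$ one may take $c=(1,0,\dots,0)$. Put
$$
\bS_c=\bS_\Delta\otimes_A\C[\lambda]
=\bS_\Delta\Big/\sum_{\pair{\mu}{c}=0}s_\mu\bS_\Delta ,
$$
and let $I_c\subset\bS_c$ be the image of $I_\Delta$.

\begin{corollary}\label{cor:reg}
The weights of $H^{n+1}(\Zo)=\cR_F$ are at least $n+1$. For $k\geq0$, the space
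$\cW_{n+1+k}$ is the image of $\{g\in\bS_c\mid\lambda^kg\in I_c\}$.
\end{corollary}
\begin{proof}
In \S\ref{sec:complex} we can take $Y$ to be a toric variety. Each vector
$\nu_l$ is then $(-1,0,\dots,0)$ or a nonzero vector of the dual cone of $C$.
Thus Proposition \ref{prop:basis} applies to $c$.

The free module $\bS_c$ is a lattice in $\cG_c$. By \eqref{eq:facet}, the
quotients $t^{-Nc}\bS_\Delta/\bS_\Delta$ and $I_\Delta/t^{Nc}\bS_\Delta$ are
killed by products of factors $s_\mu-k$ with $k\neq0$. Hence
\begin{equation}\label{eq:reglat}
\Lambda_-=O\,\bS_c,\qquad \Lambda_+=O\,I_c .
\end{equation}
In particular all $a_i\geq0$ in Proposition \ref{prop:basis}. The images of the
$e_i$ form a homogeneous basis of $\cR_F=\Lambda_-/\lambda\Lambda_-$, and
$\cW_{n+1+k}H^{n+1}(\Zo)$ is spanned by those with $a_i\leq k$. Finally
$\bS_c/I_c$ is killed by a power of $\lambda$, again by \eqref{eq:facet}. It is
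therefore unchanged by localization and completion.
\end{proof}

The case $k=0$ says that $\cW_{n+1}$ is the image $\cI_1$ of $I_\Delta$.
Now let $n=2$ and let $\Delta$ be reflexive. Then $\cR_F$ is spanned by $1$ and
its iterated derivatives. Our isomorphisms and those of \cite{KM} are flat and
agree on $1$ up to a constant, so they agree up to that constant. The only
remaining proper step of $\cW$ is the kernel of the map to $H^2(\T^2)$. It is
spanned by the derivatives of $1$, so it is their $\cI_3$. This recovers
\cite[Theorem 5.1]{KM}.

\section{Yukawa coupling in all directions}\label{sec:Yuk}
We keep the setting of \S\ref{sec:reg} and let $F$ vary over all
$\Delta$-regular polynomials.

\subsection{A trace}
The map $\Phi=(F_0,\dots,F_n):\mathrm{Spec}\,\bS_\Delta\to\C^{n+1}$ is finite.
Let $M\subset\C^{n+1}$ be the complement of the hyperplanes spanned by the
facets of $C$. The product of the $F_\mu$ over all facets lies in $I_\Delta$,
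so $\Phi^{-1}(M)\subset\T^{n+1}$. For $g\in\bS_\Delta$, write the trace of
$g\frac{dt_0}{t_0}\wedge\omega_0$ as $r_g(s)\,ds_0\wedge\dots\wedge ds_n$.
The function $r_g$ is regular on $M$, and at a general point
$$
r_g(s)=\sum_{\Phi(t)=s}\frac{g(t)}{H_F(t)} .
$$
If $g$ is homogeneous of degree $d$, then $r_g$ is homogeneous of degree
$d-n-1$. If $g\in I_\Delta$, then $r_g$ is a polynomial, because $I_\Delta$ is
the canonical module.

\subsection{The extended variation}
Put $\Xi=\bS_c/\lambda I_c$. This is modeled on Beilinson's maximal extension
\cite{Bei}.

\begin{theorem}\label{thm:Yuk}
\begin{enumerate}
\item[(i)] The spaces $\Xi$ form a variation of rational MHS with connection
$\cD_\xi$ and $\cF^{n+1-k}=\cE^{-k}$. Its quotient $\Xi/\lambda\Xi$ is
$H^{n+1}(\Zo)$.
\item[(ii)] The ring $\gr\Xi$ is Gorenstein with socle in degree $n+1$. The
section $\lambda^{n+1}\cdot1$ is flat, and its class spans the socle.
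\item[(iii)] The number $\kappa=r_1(c)$ is nonzero and independent of $F$. For
any vector fields $\xi_0,\dots,\xi_n$ we have
$$
\nabla_{\xi_0}\cdots\nabla_{\xi_n}1\equiv
\mathrm{Yuk}(\xi_0,\dots,\xi_n)\,\kappa^{-1}\lambda^{n+1}\cdot 1 \pmod{\cF^1},
$$
where $\mathrm{Yuk}(\xi_0,\dots,\xi_n):=r_g(c)$ with
$g=\prod_it_0\,\xi_i(F)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) For large $r$, $\Xi$ is a quotient of $\bS_c/\lambda^r\bS_c$. By
\eqref{eq:coef} and \S\ref{sec:var}, the latter is a variation of MHS with
connection $\cD_\xi$ and Hodge filtration given by $\cE$. The image of
$\lambda I_\Delta$ is stable under $\cD_\xi$, so it is a flat subbundle. Its
fibers are sub-MHS's by \eqref{eq:reglat} and Proposition \ref{prop:basis}. We
take the quotient and twist it by $(-1)$.

(ii) Let $\bar\bS$ and $\bar I$ be the reductions of $\bS_\Delta$ and
$I_\Delta$ modulo the $F_\mu$ with $\pair{\mu}{c}=0$. They are free over
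$\C[\lambda]$, where now $\lambda=F_0/c_0$. The product of the $F_\mu$ over the
facets becomes a nonzero constant times a power of $\lambda$. Hence
$\bar I\to\bar\bS$ is an isomorphism after inverting $\lambda$, and so it is
injective. It follows that $\gr\Xi=\bar\bS/\lambda\bar I$. The ideal
$\lambda\bar I$ is a canonical module of $\bar\bS$, so this ring is Gorenstein
\cite[Proposition 3.3.18]{BH}. Its socle is that of its submodule
$\bar I/\lambda\bar I=I_\Delta/\sum F_iI_\Delta$, which lies in degree $n+1$
\cite[\S9]{Bat}.

The kernel of $H^n(\T^n,\Vo)\to H^n(\T^n)$ has weights at most $2n-2$. So in
Proposition \ref{prop:basis} one $a_i$ equals $n+1$ and the others are smaller.
Since $\Xi=\bigoplus_i(\C[\lambda]/\lambda^{a_i+1})e_i$, multiplication by
$\lambda^{n+1}$ factors through an embedding of the constant variation
$H^n(\T^n)$ into $\Xi$, up to a twist. Thus $\lambda^{n+1}\cdot1$ is flat and
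spans a sub-MHS of type $(0,0)$. In particular it is not in $\cF^1$.

(iii) On elements of degree $n+1$, the functional $g\mapsto r_g(c)$ kills
$F_\mu\bS_\Delta$ when $\pair{\mu}{c}=0$. It kills $F_0I_\Delta$, since a
polynomial of degree $-1$ is zero. It does not kill $H_F$. So it is an
isomorphism from the socle to $\C$. Its value on $\lambda^{n+1}$ is $\kappa$,
which proves $\kappa\neq0$ and the formula.

The form $r_1\,ds_0\wedge\dots\wedge ds_n$ on $M$ is logarithmic, being the
trace of a logarithmic form. It is therefore determined by its cohomology
class. That class varies continuously with $F$ and is $(2\pi\sqrt{-1})^{n+1}$
times the transfer of an integral class. Hence it is constant. (Compare the
push-forward formula of \cite{ABL}.)
\end{proof}

\begin{remark}
Suppose that one $\xi_i(F)$ is supported in the interior of $\Delta$. Then
$r_g$ is a constant, namely the toric residue of $g$ \cite{BM}. Toric residues
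compute the cup product on the compactified hypersurface \cite{Mav}. So for
reflexive polygons $\mathrm{Yuk}$ extends the coupling of \cite[\S6]{KM}, up to
a constant factor.
\end{remark}

\begin{example}
Let $F=a_0+a_1t_1+a_2t_2+a_3/(t_1t_2)$ and $c=(1,0,0)$. With
$z=a_1a_2a_3/a_0^3$ we get
$$
\mathrm{Yuk}(\theta_{a_0},\theta_{a_0},\theta_{a_0})
=\sum_{w^3=z}\frac{1}{3w^2(1+3w)}=\frac{9}{1+27z},
$$
which is $Y_{00;0}$ in \cite[\S7]{KM}. Next let $F=1+t_1+t_2+qt_1t_2$, whose
polygon has no interior lattice point, and $c=(2,1,1)$. Then
$$
\mathrm{Yuk}(\theta_q,\theta_q,\theta_q)=\sum_{w^2=q}\frac{w^2}{2(1+w)}
=\frac{q}{1-q}.
$$
This is the multiple cover series of the resolved conifold.
\end{example}

\section{Examples}\label{sec:ex}
\subsection{Failure of the $\cI$-filtration}
Let $\cI_i\subset\cR_F$ be spanned by the monomials of positive degree which do
not lie over a face of $\Delta$ of codimension $i$. The formula in
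\cite[Theorem 4.2(ii)]{KM} reads $\cI_i=\cW_{n-2+i}H^n(\T^n,\Vo)$ for
$0<i<n$.

\begin{example}\label{ex:four}
Let $F=1+t_1+t_2+t_3+t_4+z\,t_1t_2/(t_3t_4)$ with $z\neq0,-1$. Let
$w_1,\dots,w_6$ be the terms of $t_0F$ and $v_1,\dots,v_6$ their exponents. The
only relation is $v_1+v_2+v_3=v_4+v_5+v_6$. Thus $C$ is a union of three
unimodular cones, and any two vertices of $\Delta$ span an edge. We have
$$
\bS_\Delta=\C[w_1,\dots,w_6]/(w_4w_5w_6-zw_1w_2w_3),\qquad
R_F=\C[w_1]/(w_1^3).
$$
So $F$ is regular and $\dim\cR_F=3$. Write
$[\epsilon]_k=\epsilon(\epsilon-1)\cdots(\epsilon-k+1)$ and put
$$
\phi\Big(\prod w_i^{k_i}\Big)=\prod_{i\leq3}[\epsilon]_{k_i}
\prod_{i\geq4}[-\epsilon]_{k_i}\in\C[\epsilon]/(\epsilon^3).
$$
This linear map kills every monomial involving at least three variables, so it
is defined on $\bS_\Delta$. For a monomial $g$ we have
$s_\mu g=\sum_i\pair{\mu}{v_i}(k_i+w_i)g$, whence
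$$\phi(s_\mu g)=\pair{\mu}{v_1+v_2+v_3-v_4-v_5-v_6}\,\epsilon\,\phi(g)=0.$$
Being surjective, $\phi$ induces $\cR_F\cong\C[\epsilon]/(\epsilon^3)$.
Therefore $\cI_3=0$.

On the other hand $\Gr_\cF^2H^4(\T^4,\Vo)\neq0$. This piece comes from
$H^3(\Vo)$, whose Hodge types $(p,q)$ satisfy $q\leq3$. Hence $\cW_5\neq0$, and
the formula fails for $i=3$.
\end{example}

\subsection{Polynomials regular at infinity}
Identify $\bL[t_0]$ with the direct image of $\cO_{\T^n}$ under the graph
embedding $z=F$, with $t_0=-\partial_z$. Let $\mathsf{V}$ be its
Kashiwara--Malgrange filtration and $\widetilde{\mathsf{V}}$ the microlocal
filtration of $\bL$, with the conventions of \cite[\S1]{Sa4}. Thus
$\gr_k\mathsf{V}^{>0}=t_0^k\,\widetilde{\mathsf{V}}^{>k}$.

\begin{proposition}
Let $n\geq2$, and assume the regularity condition on all proper faces of
$\Delta$. Then $\bS_F=\bS_\Delta\cap\mathsf{V}^{>0}$ and
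$\gr_k\bS_F=\bS_\Delta\cap t_0^k\,\widetilde{\mathsf{V}}^{>k}$.
\end{proposition}
\begin{proof}
We use the notation of the appendix. The filtration of $\bN$ by the images of
the $P_N$ is exhaustive and good. By Lemma \ref{lem:res}, $s_0$ has eigenvalues
in $[-1,0)$ on its zeroth graded piece. So $\bP=\mathsf{V}^{>0}$ by uniqueness
of the $V$-filtration (compare \cite{CM}).

Let the fan of $\PP$ refine the normal fan of $\Delta$, and let $V$ be the
closure of $\Vo$. The singular scheme $\Sigma$ of $V$ is complete and lies in
$\T^n$, so it is finite. We may take $\pi$ to be an isomorphism outside
$\Sigma$. There the $d\log u_i$ generate $\Omega_Y^1(\log E)$, and $\gr_kK$ is
a Koszul resolution of $\cO(kV)$ placed in degree $n$. Hence
$R^q:=R^q\pi_*\gr_kK$ has finite support for $q\neq n$.

The Leray spectral sequence gives $H^0(R^q)=\HH^q(Y,\gr_kK)$ for $q\leq n$. By
Proposition \ref{prop:hodge}, $R^q=0$ for $q<n$ and $R^n$ has no torsion. So
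$R^n$ is a subsheaf of $\cO(kV)$ of finite colength. As $V$ is nef,
$H^p(R^n)=0$ for $p\geq2$, and the spectral sequence now gives $R^q=0$ for
$q>n$. Therefore $\gr_k\bP=\Gamma(\T^n,R^n)$ and
$$\gr_k\bS_F=H^0(\PP,R^n)=\bS_\Delta\cap\gr_k\bP .$$
Since $\bS_F\subset\bS_\Delta\cap\bP$, both claims follow.
\end{proof}

At a conifold point, where the singularities of $\Vo$ are nodes, the formula
\cite[(2.2.4)]{Sa4} makes this concrete. The space $\gr_k\bS_F$ consists of the
elements of degree $k$ in $\bS_\Delta$ which vanish to order greater than
$k-n/2$ at every node.

\appendix
\section{The twisted logarithmic complex}\label{sec:app}
We construct a module $\bS$ from a compactification of $U$ and show that its
Hodge filtration is the degree filtration. We then identify $\bS$ with $\bS_F$
and compute the weights.

\subsection{Compactification}\label{sec:complex}
Let $\PP$ be a smooth projective toric compactification of $\T^n$. Choose a
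projective morphism $\pi:Y\to\PP$ which is an isomorphism over $U$, such that
$Y$ is smooth and $E=Y\setminus U=\sum E_l$ has simple normal crossings. Put
$E'=\pi^{-1}(\PP\setminus\T^n)$, $B=E-E'$ and $Y'=Y\setminus E'$. Set
$$
u_0=1/F,\qquad u_i=t_i\ \ (i\geq1),\qquad
\nu_l=(\mathrm{ord}_{E_l}u_i)_i\in\Z^{n+1}.
$$
If $E_l\subset B$, then $\nu_l$ is a negative multiple of $(1,0,\dots,0)$. If
$E_l\subset E'$, some $t_i$ is not a unit along $E_l$. So all $\nu_l$ are
nonzero.

For a divisor $D=\sum d_lE_l$, consider the complex of Zariski sheaves
$$K(D)=(\Omega_Y^\bullet(\log E)(D)\otimes A,\nabla),$$
with $\nabla$ as in \eqref{eq:nabla}, and put $K=K(-B)$. Its hypercohomology is
finitely generated over $A$. The formula
$\tau_m(\eta\,p(s))=u^m\eta\,p(s-m)$ defines an isomorphism
$$\tau_m:K(D)\to K(D-\dv u^m).$$

Let $\bN=\bL[F^{-1},s_0]F^{s_0}$. The complex $\Gamma(U,K)$ is the Koszul
complex of the operators $\theta_{t_i}-s_i$ on $\bN[s_1,\dots,s_n]$. Hence
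$\HH^i(U,K)=0$ for $i\neq n$, and $\HH^n(U,K)=\bN$ with $s_i=\theta_{t_i}$ for
$i\geq1$. Put $\gamma_k=\Gamma(s_0+1)/\Gamma(s_0+1-k)\in\C(s_0)$. Since
$\gamma_{k+1}=(s_0-k)\gamma_k$, the map
$$
\bM\to\bN\otimes_{\C[s_0]}\C(s_0),\qquad
t_0^kg\mapsto\gamma_k\,gF^{s_0-k}\quad(g\in\bL),
$$
is $A$-linear. It turns the degree in $t_0$ into the degree in $s_0$, and we
regard it as an inclusion. We note three facts.
\begin{itemize}
\item The inclusion becomes an equality over $\C(s_0)$.
\item We have $\bL[t_0]\subset\bN$, and each element of the quotient is killed
by some $\gamma_k$ with $k\geq0$.
\item As operators, $t^m=\gamma_{m_0}\tau_m$. Here $\gamma_{m_0}\in\cB_m$ if
$m_0\geq0$, and $\pm\gamma_{m_0}^{-1}\in\cB_m$ if $m_0<0$.
\end{itemize}

The following residue argument is standard; compare \cite{EV}.

\begin{lemma}\label{lem:res}
Let $D'\leq D$. The kernel and cokernel of
$\HH^i(Y,K(D'))\to\HH^i(Y,K(D))$ are killed by
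$$\prod_l\prod_{d_l'<d\leq d_l}(s_{\nu_l}+d).$$
The same holds on open subsets of $Y$, and after any base change of $A$.
\end{lemma}
\begin{proof}
Let $z$ be a local equation of $E_l$. The restriction of $z\partial_z$ to $E_l$
is a well defined section of the logarithmic tangent bundle. By Cartan's
formula, contraction with it is a homotopy between $0$ and $-(s_{\nu_l}+d_l)$
on $K(D)/K(D-E_l)$. Now filter $K(D)/K(D')$ by such quotients.
\end{proof}

Let $\bP$ be the image of $\HH^n(Y',K)$ in $\bN$. It contains $A\bL$, because
$g\omega_0$ is a section of $\Omega^n_Y(\log E)(-B)$ over $Y'$ for $g\in\bL$.
The next proof adapts an argument of Kashiwara \cite{Kas}.

\begin{lemma}\label{lem:inj}
\begin{enumerate}
\item[(i)] We have $\HH^i(Y,K)_\fm=\HH^i(Y',K)_\fm$, and this module injects
into $\HH^i(U,K)_\fm$.
\item[(ii)] We have $b\bP\subset A\bL$ for some $b\in\C[s_0]$ with negative
roots. Moreover $\bP\subset\bL[t_0]$.
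\end{enumerate}
\end{lemma}
\begin{proof}
The equality in (i) follows from Lemma \ref{lem:res}, applied to $-B+dE'$ as
$d\to\infty$.

Put $P_N=\HH^i(Y',K(-B-N\dv F))$. The limit $P_{-\infty}$ is $\HH^i(U,K)$. The
operator $\sigma=\tau_{(-1,0,\dots,0)}$ maps $P_N$ isomorphically to $P_{N+1}$,
compatibly with the natural maps $P_{N+1}\to P_N$. By Lemma \ref{lem:res}, for
$N\geq0$ the kernel and cokernel of $P_N\to P_0$ are killed by a polynomial
$b_N(s_0)$ with negative roots.

The ring generated by $A$ and the $\tau_m$ with $m_0=0$ is the noetherian ring
$D_{\T^n}[s_0]$. The module $P_0$ is finitely generated over it, because each
$H^q(Y',\Omega_Y^p(\log E)(-B))$ is finitely generated over $\bL$. Hence the
kernel of $P_0\to P_{-\infty}$ dies in some $P_{-N}$. Applying $\sigma^N$, we
see that the kernel of $P_N\to P_{-\infty}$ dies in $P_0$. Since
$(P_N)_\fm=(P_0)_\fm$, this proves (i).

Now let $i=n$. For large $N$, the operator $\sigma^N$ sends a finite set of
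generators of $\bP$ into $\bL[s_0]F^{s_0}$. As $A\bL$ is a
$D_{\T^n}[s_0]$-module, we get $b_N\bP\subset\sigma^N\bP\subset A\bL$. Finally
$b_N$ is prime to every $\gamma_k$ with $k\geq0$, so $\bP\subset\bL[t_0]$.
\end{proof}

\subsection{The Hodge filtration}
Let $K_k=\cF^{n-k}K$ be the subcomplex whose $p$-forms have coefficients of
degree at most $k+p-n$ in $s$. It is zero for $k<0$.

Let $\fa$ be a homogeneous ideal defined over $\Q$, possibly zero. For $r>k$,
the complex $(K/\fa K)_k$ does not change when $\fa$ is replaced by
$\fa+\fm^r$. So Proposition \ref{prop:log} shows that
\begin{equation}\label{eq:strict}
\HH^i(Y,(K/\fa K)_k)\to\HH^i(Y,K/\fa K)_\fm\quad\text{is injective.}
\end{equation}

\begin{proposition}\label{prop:hodge}
The complexes $K_k$ and $\gr_kK$ have hypercohomology only in degree $n$. The
module $\bS:=\HH^n(Y,K)$ injects into $\bL[t_0]$, and
$$\HH^n(Y,K_k)=\cE^{-k}\bS,\qquad \HH^n(Y,\gr K)=\gr\bS .$$
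In particular $\gr\bS$ is finitely generated.
\end{proposition}
\begin{proof}
By \eqref{eq:strict} with $\fa=0$ and Lemma \ref{lem:inj}, the space
$\HH^i(Y,K_k)$ injects into $\HH^i(U,K)$. This gives the vanishing statements
and the inclusions $\bS\subset\bP\subset\bL[t_0]$. It remains to show that
\begin{equation}\label{eq:grinj}
\HH^n(Y,\gr K)\to\HH^n(U,\gr K)=\gr\bN
\end{equation}
is injective, where $\bN$ is filtered by the degree in $s_0$.

Fix $l$ and put $\ell=s_{\nu_l}\neq0$. By Lemma \ref{lem:tf}, $\ell$ is
injective on $\bS$. Hence $\HH^{n-1}(Y,K/\ell K)=0$. By \eqref{eq:strict} with
$\fa=(\ell)$, we also have $\HH^{n-1}(Y,\gr(K/\ell K))=0$. Therefore $\ell$ is
injective on $\HH^n(Y,\gr K)$.

On the other hand, the homotopy of Lemma \ref{lem:res} shows that $s_{\nu_l}$
is homotopic to zero on $\gr(K(D)/K(D-E_l))$. An element of the kernel of
\eqref{eq:grinj} dies in $\HH^n(Y,\gr K(D))$ for some $D$. So it is killed by a
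product of the $s_{\nu_l}$, and it vanishes.
\end{proof}

Since $Y'\to\T^n$ is proper, $K/\fa K$ computes $H^\bullet(\T^n,j_!\cL_\fa)$
when $\fa$ has finite codimension. Tensor $K$ with a graded free resolution of
$A/\fa$. By Proposition \ref{prop:hodge} we obtain
\begin{equation}\label{eq:coef}
H^{n-i}(\T^n,j_!\cL_\fa)=\Tor_i^A(\bS,A/\fa),
\end{equation}
and the resolution tensored with $(\bS,\cE)$ is a strict complex which induces
the Hodge filtration. For $\fa=\fm$ and the Koszul resolution, this is Theorem
\ref{thm:rel}(ii),(iii) for $\bS$. The element $1$ is the class of the global
section $\omega_0$ of $\Omega_Y^n(\log E)(-B)$.

\subsection{Identification of $\bS$ with $\bS_F$}
\begin{proposition}\label{prop:max}
The module $\bS$ is logarithmic and contains every logarithmic submodule. Thus
$\bS=\bS_F$.
\end{proposition}
\begin{proof}
Let $\bS(D)$ be the image of $\HH^n(Y,K(D))$ in $\bN$. Condition (L2) follows
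from Lemma \ref{lem:inj}. For (L1), let $D_+$ be the positive part of
$\dv u^m=\sum\pair{\nu_l}{m}E_l$. Lemma \ref{lem:res} gives $b\in\cB_m$ with
$$
b\,\bS\subset\bS(-B-D_+)\subset\bS(-B-\dv u^m)=\tau_m\bS .
$$
If $m_0\geq0$, then $\gamma_{m_0}b\,\bS\subset t^m\bS$. If $m_0<0$, then
$\tau_m\bS\subset t^m\bS$. So $\bS$ is logarithmic.

Let $\Lambda$ be logarithmic and $\alpha\in\C^{n+1}$. By Proposition
\ref{prop:SDelta} we have $\Lambda\subset\bN$. If $\alpha_0\neq0$, choose $D$
with $\Lambda\subset\bS(D)$. If $\alpha_0=0$, take $b$ as in (L2) and choose
$D$ of the form $-B+eE'$ with $b\Lambda\subset\bS(D)$. Let $m=N\alpha'$. In the
second case $m_0=0$, so $\tau_m$ commutes with $b$. In both cases
\eqref{eq:push} gives
$$
\Lambda_\alpha\subset(t^m\Lambda)_\alpha=(\tau_m\Lambda)_\alpha
\subset\bS(D-\dv u^m)_\alpha .
$$

Apply Lemma \ref{lem:res} to $D-\dv u^m$ and its minimum with $-B$. Let
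$\beta_l\in\{0,1\}$ be the coefficient of $E_l$ in $B$. Suppose that one of the
factors $s_{\nu_l}+d$ vanishes at $-\alpha$. Then $d=\pair{\nu_l}{\alpha}$, and
by \eqref{eq:m}
$$-\beta_l<d\leq d_l-Nd .$$
For large $N$ this forces $d=0$, $E_l\subset B$ and $d_l\geq0$. But then
$\alpha_0=0$, and so $d_l=-1$, a contradiction. Hence
$\Lambda_\alpha\subset\bS_\alpha$ for every $\alpha$, and $\Lambda\subset\bS$.
\end{proof}

If $\bS_F=\bS_\Delta$, then $R_F$ is finite dimensional by Proposition
\ref{prop:hodge}, so $F$ is regular. Together with Proposition
\ref{prop:SDelta} this proves Theorem \ref{thm:rel}(i). Lemma \ref{lem:inj}
gives $\bS_\fm=(A\bL)_\fm$. If $\Zo$ is smooth, we have
$\bS\subset\bS_\Delta\subset A\bL$, and Theorem \ref{thm:rel}(v) follows.

\subsection{The weight filtration}\label{sec:weight}
Let $c\in\Z^{n+1}$ satisfy $c_0\neq0$ and $\pair{\nu_l}{c}\neq0$ for all $l$.
The condition in Definition \ref{def:J} is the same for $c$ and $-c$, so we
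assume $c_0>0$. By Lemma \ref{lem:res},
\begin{equation}\label{eq:Gc}
\HH^n(Y,K(D)\otimes_A\C(\lambda))=\cG_c\quad\text{for every }D .
\end{equation}
In particular $\cG_c=\bS\otimes_A\C(\lambda)$ is finite dimensional.

Put $f=u^c:U\to\C^*$. Let $\cK_r$ be the variation on $\C^*$ with fiber
$\C[\lambda]/(\lambda^r)$ and connection $d-\lambda\,dz/z$. We denote
$\lambda$-adic completion by a hat. Taking $D=0$ and $D=-E$ in \eqref{eq:Gc},
we get
\begin{equation}\label{eq:hatG}
\hat\cG_c=\big(\varprojlim H^n(U,f^*\cK_r)\big)[\lambda^{-1}]
=\big(\varprojlim H_c^n(U,f^*\cK_r)\big)[\lambda^{-1}].
\end{equation}
So $\hat\cG_c$ is the completion of a module graded by weight, with $\lambda$
of weight $-2$.

\begin{proposition}\label{prop:basis}
The lattices $\hat\Lambda_\pm$ are limits of sub-MHS's. There are a homogeneous
basis $e_i$ of $\hat\Lambda_-$ and integers $a_i$ such that the
$\lambda^{a_i}e_i$ form a basis of $\hat\Lambda_+$, and $e_i$ has weight
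$n-1+a_i$.
\end{proposition}
\begin{proof}
\emph{Step 1.} There are four ways to extend a complex of mixed Hodge modules
from $\C^*$ to $\PP^1$. Besides $\iota_!$ and $\iota_*$, we have $\iota_+$,
which is extension by zero at $0$ and direct image at $\infty$, and the
opposite $\iota_-$. For each of them put
$$\Gamma_?(Q)=\varprojlim_r H^0(\PP^1,\iota_?(Q\otimes\cK_r)).$$
This is $H^0$ of a perfect complex over $\C[[\lambda]]$ whose reduction modulo
$\lambda$ is $R\Gamma(\PP^1,\iota_?Q)$. The four functors agree after inverting
$\lambda$, since the local terms at $0$ and $\infty$ are torsion.

If $Q$ is a single module, $H^i(\PP^1,\iota_\pm Q)$ is both an ordinary and a
compactly supported cohomology group of a perverse sheaf on an affine line. By
Artin vanishing it is zero for $i\neq0$. Hence the functors $\Gamma_\pm$ are
exact and take free modules as values. On complexes they factor through
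${}^pH^0$.

\emph{Step 2.} Blow up the boundary of $Y$ so that $f$ extends to a morphism
$Y\to\PP^1$. Then \eqref{eq:Gc} remains true for multiples of $\dv f$. Choose
$\mathbf{b}$ to be a basis of the image of
$\HH^n(Y,K(0)\otimes_A\C[\lambda])$ in $\cG_c$. Then
$\tau_{\pm Nc}\mathbf{b}$ is a basis of the image for $K(\mp N\dv f)$.

By Lemma \ref{lem:res} and Proposition \ref{prop:log}, the complex
$K(-N\dv f)\otimes_A\C[\lambda]/(\lambda^r)$ computes the extension of
$f^*\cK_r$ by zero along $f^{-1}(0)$ and by direct image elsewhere. By proper
base change, its direct image on $\PP^1$ is $\iota_+(f_*\Q\otimes\cK_r)$. The
other sign is treated in the same way. At $\lambda=0$ the function
$\gamma_{Nc_0}$ has a simple zero, and $\gamma_{-Nc_0}$ is a unit. Therefore
$$
\hat\Lambda_+=\lambda\,\Gamma_+(f_*\Q[n]),\qquad
\hat\Lambda_-=\Gamma_-(f_*\Q[n]).
$$
This proves the first claim.

\emph{Step 3.} Let $Q$ be the image of ${}^pH^0f_!\Q[n]\to{}^pH^0f_*\Q[n]$. It
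is pure of weight $n$. By \eqref{eq:hatG}, the functors $\Gamma_\pm$ send the
cokernel of this map to torsion modules. These are also free, hence zero. So
$\Gamma_\pm(f_*\Q[n])=\Gamma_\pm(Q)$. Constant summands of $Q$ do not
contribute to $\Gamma_\pm$, and we discard them. Then
$H^{-1}(\C^*,Q)=H^1_c(\C^*,Q)=0$, and all four modules
$\Gamma_?=\Gamma_?(Q)$ are lattices in $\hat\cG_c$.

Let $\psi_xQ$ be the unipotent nearby cycles at $x\in\{0,\infty\}$, with
logarithm of monodromy $\mathsf{N}$. The local term at $x$ is the cone of
$\mathsf{N}\pm2\pi\sqrt{-1}\lambda$ on $\psi_xQ[[\lambda]]$, with the target
twisted by $(-1)$. This map is injective with cokernel $\Psi_x=\psi_xQ(-1)$.
Hence
$$
\Gamma_*/\Gamma_!=\Psi_0\oplus\Psi_\infty,\qquad
\Gamma_+/\Gamma_!=\Psi_\infty,\qquad \Gamma_-/\Gamma_!=\Psi_0 .
$$
Thus $\Gamma_*=\Gamma_++\Gamma_-$ and $\Gamma_!=\Gamma_+\cap\Gamma_-$. The
weight filtration of $\Gamma_*/\Gamma_!$ is the monodromy filtration of
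$\lambda$ centered at $n+1$.

\emph{Step 4.} By the graded form of the elementary divisor theorem, $\Gamma_*$
has a homogeneous basis adapted to both $\Gamma_+$ and $\Gamma_-$. Let $e$ be
one of its elements, and let $\lambda^ae$ and $\lambda^be$ be the corresponding
generators of $\Gamma_+$ and $\Gamma_-$. Then $\min(a,b)=0$. We claim that $e$
has weight $n+a+b$.

If $a+b>0$, then $e$ generates a graded Jordan block of size $a+b$ in
$\Gamma_*/\Gamma_!$, and the claim follows from Step 3. If $a=b=0$, then $e$
lies in $\Gamma_!$, whose weights are at most $n$. It is also nonzero in
$\Gamma_*/\lambda\Gamma_*=H^0(\C^*,Q)$, whose weights are at least $n$. This
proves the claim. We take $e_i=\lambda^be$ and $a_i=a-b+1$.
\end{proof}

It follows that
\begin{equation}\label{eq:W}
\cW_{n-1+k}\,\hat\cG_c=\sum_{p+q=-k}\lambda^p\hat\Lambda_+\cap\lambda^q\hat\Lambda_- ,
\end{equation}
since both sides are generated by the $\lambda^he_i$ with $2h\geq a_i-k$.

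\begin{proof}[Proof of Theorem \ref{thm:rel}(iv)]
Put $\hat\bS=\varprojlim\bS/\fm^r\bS$. By \eqref{eq:coef} it is a limit of
MHS's. Its weights are bounded above, and each $s_i$ has weight $-2$. The maps
$\hat\bS\to\hat\cG_c$ come from morphisms of MHS's, so they respect the
gradings.

The finitely generated torsion free module $\bS$ embeds in a free module. Hence
$\hat\bS$ embeds in a free module over $\C[[s_0,\dots,s_n]]$. A nonzero power
series has nonzero restriction to a general line. So a nonzero homogeneous
component of an element of $\hat\bS$ stays nonzero in $\hat\cG_c$ for all $c$
outside a proper algebraic subset. By \eqref{eq:W} we conclude that
$$\cJ_k=\bS\cap\cW_{n-1+k}\,\hat\bS .$$

The part of the Koszul resolution of $\C$ in total degree less than $r$
resolves the constant sheaf by the variations
$\cL_{\fm^{r-i}}\otimes\bigwedge^i\C^{n+1}$, where the second factor has type
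$(-i,-i)$. Take the resulting spectral sequences of MHS's and pass to the limit
over $r$. By \eqref{eq:coef} and the Artin--Rees lemma, only the row $n$
survives, and it is the Koszul complex of $\hat\bS$. So $\rho$ respects the
weight gradings. Therefore $\cW_{w-2i}H^{n-i}(\T^n,\Vo)$ consists of the
classes of cycles with coefficients in $\cW_w\hat\bS$.

Such a cycle is congruent to a cycle with coefficients in $\bS$ modulo $\fm^r$
times the module of cycles. For large $r$ the difference is a boundary with
coefficients in $\cW_w\hat\bS$. This completes the proof.
\end{proof}

\subsection{Variation of mixed Hodge structures}\label{sec:var}
\begin{proof}[Proof of Proposition \ref{prop:GM}]
Form the complexes $K_k$ with relative logarithmic forms. On each fiber their
hypercohomology is concentrated in degree $n$. By base change, the $n$-th
direct image is a vector bundle with fibers $\cE^{-k}\bS_{F^a}$. Restriction to
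$U$ maps it to the trivial bundle with fiber $\cE^{-k}\bS_\Delta$, injectively
on each fiber. So it is a subbundle.

The connection \eqref{eq:nabla} is defined and integrable on the total space.
It therefore induces an $A$-linear Gauss--Manin connection on the direct image
of $K$. This connection commutes with reduction modulo $\fa$ and with
restriction to $U$. On $\bN$ it is the differentiation of $gF^{s_0}$ with
respect to the parameters. Finally
$$
\xi(\gamma_kgF^{s_0-k})=\gamma_k\,\xi(g)F^{s_0-k}
+\gamma_{k+1}\,g\,\xi(F)F^{s_0-k-1},
$$
which is the image of $\cD_\xi(t_0^kg)$.
\end{proof}

\end{document}
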